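# A short proof of the Mumford–Tate conjecture for 1-motives on unipotent parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove both main theorems of Jossen's *On the Mumford–Tate conjecture for 1-motives*. From a 1-motive and its Cartier dual we build one subspace $E$ of the endomorphisms of its realisation. The Hodge and Galois Lie algebras both lie in the normaliser of $E$, and both contain the negative-weight part of that normaliser. The theorems follow. The proof uses no deformation argument, no absolute Hodge theory of 1-motives, and no Lie algebra cohomology.

## 1. The theorems

Let $M=[u:Y\to G]$ be a 1-motive over a field $k$, where $G$ is an extension of an abelian variety $A$ by a torus $T$. Put $\Gamma=\mathrm{Gal}(k^{\rm sep}/k)$ and fix a prime $\ell\ne\operatorname{char}k$. Write $V_\ell M$ for the $\ell$-adic realisation and, if $k\subseteq\mathbb C$, write $V_0M$ for the rational Hodge realisation. In that case we identify $V_0M\otimes\mathbb Q_\ell$ with $V_\ell M$ by the comparison isomorphism.

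Let $\mathfrak l^M$ be the Lie algebra of the image of $\Gamma$ in $\mathrm{GL}(V_\ell M)$, and $\mathfrak h^M$ that of the Mumford–Tate group of $V_0M$. The Mumford–Tate conjecture for $M$ says that $\mathfrak l^M=\mathfrak h^M\otimes\mathbb Q_\ell$. For a space $\mathfrak a$ of endomorphisms, $W_j\mathfrak a$ consists of its elements that send the weight step $W_i$ into $W_{i+j}$ for all $i$.

**Theorem 1** (Jossen). *Let $k\subset\mathbb C$ be finitely generated. Then*
$$\mathfrak l^M\subseteq\mathfrak h^M\otimes\mathbb Q_\ell\qquad\text{and}\qquad W_{-1}\mathfrak l^M=W_{-1}\mathfrak h^M\otimes\mathbb Q_\ell .$$
*The Mumford–Tate conjecture holds for $M$ if and only if it holds for $A$.*

**Theorem 2** (Jossen). *With every 1-motive $M$ over any field $k$ is canonically associated a semiabelian variety $P(M)$ over $k$, with the following properties.*

1. *The formation of $P(M)$ commutes with field extensions.*
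2. *If $k=\mathbb C$, there is a canonical isomorphism of mixed Hodge structures $V_0P(M)\cong W_{-1}\mathfrak h^M$.*
3. *$V_\ell P(M)$ is canonically a $\Gamma$-subrepresentation of $\operatorname{End}(V_\ell M)$. It equals $W_{-1}\mathfrak l^M$ if $k$ is finitely generated over its prime field.*

### Previous work

These theorems extend Ribet's Kummer theory [R] and build on Bertolin's description of the unipotent radical [Be]. The only proof I know of is Jossen's [J]. He obtains the inclusion in Theorem 1 from Brylinski's theorem that Hodge cycles on 1-motives are absolute Hodge [Br], which is proved by deformation. He obtains Theorem 2 from two parallel computations. These use explicit formulas for the logarithm of the representation, Hochschild–Serre sequences, vanishing criteria of Sah and Serre, and Lazard's comparison theorem.

In the appendix to [J], Deligne characterises the unipotent part of a filtered Tannakian group by a minimality property of the weight operator. That result concerns one category at a time and does not compare Hodge with Galois.

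Later, André [A2] identified the motivic Galois group of a 1-motive with its Mumford–Tate group, again by deformation. Like Brylinski, he asked whether dévissage could replace deformation. Eskandari [E] gave such an argument for the unipotent radicals, under a hypothesis on motivic extensions. Neither result bounds the Galois image from below.

### What is new

The proof below has three new features.

* **The inclusion comes from a normaliser.** One chain of inclusions (§5) both computes the unipotent parts and reduces the inclusion $\mathfrak l^M\subseteq\mathfrak h^M\otimes\mathbb Q_\ell$ to $A$. This removes Brylinski's theorem.
* **Minimality is checked on an auxiliary 1-motive**, where it follows from Zariski density (§4). No extension class with values in $\operatorname{End}V$ has to be computed.
* **One Frobenius element supplies the grading.** The same argument then treats $\mathfrak h^M$ and $\mathfrak l^M$, in every characteristic, without cohomological vanishing or algebraicity of $\mathfrak l^M$.

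The use of the weight operator is Deligne's idea. Up to sign conventions, $P(M)$ and the 1-motive $N$ of §3 appear in [J]. The end of §4 is a special case of the dévissage behind Tate's conjecture for 1-motives [Ja]. We prove everything we need from these sources. Jossen's additional integral statement for almost all $\ell$ is not part of Theorems 1 and 2 and is not treated here.

## 2. Standard facts

Write $V(-)$ for either realisation and $F$ for its coefficient field, $\mathbb Q$ or $\mathbb Q_\ell$. Put $F(1)=V\mathbb G_m$. The words *morphism* and *subobject* refer to mixed Hodge structures or to $\Gamma$-representations, as appropriate. The space $V=VM$ has weight filtration $VT\subseteq VG\subseteq V$, with graded pieces $VT$, $VA$ and $VY=Y\otimes F$ in weights $-2,-1,0$.

We use the following classical results, all of which are also used in [J].

**(a) Duality** [D1, §10.2]. Let $X$ be the character lattice of $T$. The Cartier dual of $M$ is a 1-motive $M'=[u':X\to G']$, where $G'$ is an extension of $A^\vee$ by $T'=\underline{\mathrm{Hom}}(Y,\mathbb G_m)$. The Weil pairing identifies $VM'$ with $\operatorname{Hom}_F(V,F(1))$, compatibly with weights and with comparison. We fix the signs in the identifications of the lattice and torus of $M'$ so that the induced pairings of $VY$ with $VT'$, and of $VT$ with $X\otimes F$, are evaluation.

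**(b) Hodge theory.** Over $\mathbb C$, the functor $V_0$ is fully faithful on 1-motives up to isogeny [D1, 10.1.3], and $V_0$ of an abelian variety is semisimple. The Mumford–Tate group $H$ of $V_0M$ is connected, and maps onto that of $\operatorname{gr}V_0M$ with unipotent kernel [A1].

In (c)–(f), $k$ is finitely generated over its prime field.

**(c) Tate's conjecture for abelian varieties** (Tate, Zarhin, Mori, Faltings; see [FW, Ch. VI] and [Z]). For abelian varieties $B_1,B_2$ over $k$, the representations $V_\ell B_i$ are semisimple, and
$$\operatorname{Hom}(B_1,B_2)\otimes\mathbb Q_\ell=\operatorname{Hom}_\Gamma(V_\ell B_1,V_\ell B_2).$$

**(d) Weights** (Weil; [M, §21]). Let $B$ be an abelian variety over $k$. Spread it out over a normal model of $k$ of finite type over $\mathbb Z[1/\ell]$. Let $\sigma\in\Gamma$ be a geometric Frobenius at a closed point with residue field $\mathbb F_q$. Then $\sigma$ acts on $\mathbb Q_\ell(1)$ by $q^{-1}$. Its eigenvalues on $V_\ell B$ are algebraic, with all complex absolute values $q^{-1/2}$. In particular there is no nonzero morphism between $V_\ell B$ and $\mathbb Q_\ell(1)$ in either direction.

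**(e) Kummer theory.** For a semiabelian variety $B$ there is a natural Kummer map
$$\kappa:B(k)\otimes\mathbb Q_\ell\to H^1(\Gamma,V_\ell B).$$
For a 1-motive $[v:\mathbb Z^r\to B]$, the connecting map $\mathbb Q_\ell^r\to H^1(\Gamma,V_\ell B)$ of its realisation is $\kappa\circ v$, up to sign.

*The map $\kappa$ is injective if $B$ is an abelian variety or $\mathbb G_m$.* Indeed, $B(k)$ is the direct sum of a finitely generated group and a free abelian group. For abelian varieties this is the Mordell–Weil–Néron theorem [L, Ch. 6]. For $\mathbb G_m$, the units of a normal affine model of $k$ are finitely generated [L, Ch. 2, §7], and its principal divisors form a free group. Hence $B(k)\otimes\mathbb Z_\ell$ injects into $\varprojlim B(k)/\ell^nB(k)$, which injects into $H^1(\Gamma,T_\ell B)$ by the Kummer sequences. Now invert $\ell$.

**(f) Deligne's theorem for abelian varieties** [D2, 2.9 and 2.11]. If $k\subset\mathbb C$, then $\mathfrak l^A\subseteq\mathfrak h^A\otimes\mathbb Q_\ell$. We use this only for the inclusion in Theorem 1.

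## 3. The construction

Let $k$ be any field. If $Y=0$ and $T=0$, then $W_{-1}\operatorname{End}V=0$. In that case we put $P(M)=0$, and nothing remains to be proved beyond (f). We exclude this case from now on. Then the endomorphism
$$\varepsilon=(+1\text{ on }VY,\quad 0\text{ on }VA,\quad -1\text{ on }VT)$$
of $\operatorname{gr}V$ is nonzero.

Consider the semiabelian variety $R=\underline{\mathrm{Hom}}(Y,G)\times\underline{\mathrm{Hom}}(X,G')$ and the 1-motive
$$N=[\,\underline{\mathrm{End}}(Y)\times\underline{\mathrm{End}}(X)\to R\,],\qquad (a,b)\mapsto(u\circ a,\;u'\circ b).$$
Over $k^{\rm sep}$, it is a product of copies of $M$ and $M'$. By (a),
$$VN=\operatorname{Hom}(Y,V)\oplus\operatorname{Hom}(X,VM')=\operatorname{Hom}_F(VY,V)\oplus\operatorname{Hom}_F(V,VT).$$
Both summands are subobjects of $W_0\operatorname{End}V$, through $V\twoheadrightarrow VY$ and $VT\hookrightarrow V$. Addition therefore defines a morphism
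$$\varphi:VN\to W_0\operatorname{End}V.$$
It has two properties.

1. *If $z\in VN$ lifts the lattice element $(\mathrm{id},-\mathrm{id})$, then $\varphi(z)$ induces $\varepsilon$ on $\operatorname{gr}V$.* Indeed, the first component of $z$ kills $VG$ and induces $1$ on $VY$. The second has image in $VT$ and restricts to $-1$ there.

2. *$\varphi$ maps $VR$ into $W_{-1}\operatorname{End}V$ with kernel $VD$, where $D\subseteq R$ is the antidiagonal copy of the torus $\underline{\mathrm{Hom}}(Y,T)=\underline{\mathrm{Hom}}(X,T')$.* Indeed,
$$VR=\operatorname{Hom}_F(VY,VG)\oplus\operatorname{Hom}_F(V/VT,VT).$$
Both summands lie in $W_{-1}\operatorname{End}V$, and their intersection there is $\operatorname{Hom}_F(VY,VT)$.

The image of $(\mathrm{id},-\mathrm{id})$ in $R$ is the $k$-point $p=(u,-u')$. Let $S$ be the identity component of the Zariski closure of $\mathbb Zp$. It is a semiabelian variety, and its formation commutes with field extensions because $\mathbb Zp$ consists of rational points. Define
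$$P(M)=\text{the image of }S\text{ in }R/D.$$
By property 2, $\varphi$ identifies $VP(M)$ with the subobject
$$\mathfrak p=\varphi(VS)\subseteq W_{-1}\operatorname{End}V.$$
This proves Theorem 2(1) and the first sentence of Theorem 2(3).

Choose $n\geq1$ with $s=np\in S(k)$. Then $\mathbb Zs$ is Zariski dense in $S$, since it has finite index in $\mathbb Zp$. The 1-motive
$$Q=[\mathbb Z\to S],\qquad 1\mapsto s,$$
embeds in $N$ by $1\mapsto(n\,\mathrm{id},-n\,\mathrm{id})$. Put $E=\varphi(VQ)$, a subobject of $\operatorname{End}V$. By property 1,
$$E=Fe\oplus\mathfrak p\quad\text{for some }e\text{ inducing }\varepsilon\text{ on }\operatorname{gr}V,\qquad\text{and}\qquad W_{-1}E=\mathfrak p. \tag{1}$$

## 4. Subobjects of $VQ$

From now on we are in one of two cases.

* **Hodge case:** $k=\mathbb C$, $V=V_0M$ and $\mathfrak g=\mathfrak h^M$.
* **Galois case:** $k$ is finitely generated, $V=V_\ell M$ and $\mathfrak g=\mathfrak l^M$.

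A finite extension of $k$ changes none of $\mathfrak g$, $\mathfrak p$ and $E$. So we assume that $Y$ is constant and $T$ is split. The torus $T_S$ of $S$ is then split too. Write $A_S=S/T_S$.

**Lemma.** *A subobject of $VQ$ that is not contained in $VS$ equals $VQ$.*

*Proof.* Suppose that the quotient $C$ of $VQ$ by such a subobject is nonzero. Since $VS$ has codimension one in $VQ$, it maps onto $C$. Either $C$ is a quotient of $VT_S$, or the cokernel of $VT_S\to C$ is a nonzero quotient of $VA_S$. By semisimplicity, $C$ has a nonzero morphism to $VB$, where $B=\mathbb G_m$ or $B=A_S$. We obtain a morphism
$$f:VQ\to VB\qquad\text{with}\qquad f|_{VS}\neq0.$$

Since $\mathbb Zs$ is dense in $S$, the map
$$\operatorname{Hom}(S,B)\to B(k),\qquad\alpha\mapsto\alpha(s) \tag{2}$$
is injective. Equivalently, every morphism of 1-motives $Q\to[0\to B]$ is zero. In the Hodge case this contradicts full faithfulness (b).

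In the Galois case, we first show that $f|_{VS}$ comes from some $\alpha\in\operatorname{Hom}(S,B)\otimes\mathbb Q_\ell$.

* If $B=A_S$, then $f$ kills $VT_S$ by (d), and (c) applies.
* If $B=\mathbb G_m$, let $[v:X_S\to A_S^\vee]$ be the Cartier dual of $S$. Up to sign, $v$ sends a character of $T_S$ to the push-out of the extension $S$ along it. So $\ker v$ consists of the characters that extend to $S$. By (a), $f|_{VS}$ is an invariant vector in the realisation of this dual, and it lifts $f|_{VT_S}\in X_S\otimes\mathbb Q_\ell$. By (e), $f|_{VT_S}$ therefore lies in $(\ker v)\otimes\mathbb Q_\ell$. Thus some $\alpha$ agrees with $f$ on $VT_S$. Their difference on $VS$ factors through $VA_S$, so it vanishes by (d).

Now let $z\in VQ$ lift $1$. Up to sign, $\kappa(\alpha(s))$ is the class of the cocycle
$$\sigma\mapsto f(\sigma z-z)=\sigma f(z)-f(z),$$
which is a coboundary. Hence $\alpha(s)=0$ in $B(k)\otimes\mathbb Q_\ell$, by (e). The map (2) stays injective after tensoring with $\mathbb Q_\ell$, so $\alpha=0$. This contradicts $f|_{VS}\ne0$. ∎

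## 5. The normaliser, and the proof of Theorem 2

Put
$$\mathfrak n=\{x\in W_0\operatorname{End}V:\ [x,E]\subseteq E\}.$$

**Proposition.** *We have $\mathfrak g\subseteq\mathfrak n$ and $W_{-1}\mathfrak g=W_{-1}\mathfrak n=\mathfrak p$.*

*Proof.* Since $E$ and the $W_iV$ are subobjects, $\mathfrak g\subseteq\mathfrak n$. It remains to prove the last two inclusions in
$$W_{-1}\mathfrak g\subseteq W_{-1}\mathfrak n\subseteq\mathfrak p\subseteq W_{-1}\mathfrak g .$$

*Step 1: a grading.* There are $q>1$ and an element $\gamma$ of $H(\mathbb Q)$, respectively of the image of $\Gamma$, whose eigenvalues on $\operatorname{gr}_iV$ are algebraic with all absolute values $q^{i/2}$. In the Galois case, use (d). In the Hodge case, the weight cocharacter gives a rational point of the Mumford–Tate group of $\operatorname{gr}V$ acting by $2^i$ in weight $i$. This point lifts to $H(\mathbb Q)$ because the kernel in (b) is unipotent.

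The characteristic polynomials $\chi_i$ of $\gamma$ on the $\operatorname{gr}_iV$ are pairwise coprime. So the subspaces $V^i=\ker\chi_i(\gamma)$ split the weight filtration. Grade $\operatorname{End}V$ accordingly. On the part of degree $j$, conjugation by $\gamma$ has eigenvalues of absolute value $q^{j/2}$. The projections onto these parts are therefore polynomials in $\operatorname{Ad}\gamma$. Since $E$ and $\mathfrak g$ are stable under $\operatorname{Ad}\gamma$, they are graded subspaces.

Let $\delta$ act by $i+1$ on $V^i$. It is the degree-zero component of the element $e$ in (1), so $\delta\in E$. For $x=x_0+x_{-1}+x_{-2}\in W_0\operatorname{End}V$, written by degrees,
$$[x,\delta]=x_{-1}+2x_{-2}. \tag{3}$$

*Step 2: $W_{-1}\mathfrak n\subseteq\mathfrak p$.* Let $x\in W_{-1}\mathfrak n$. Then $[x,\delta]\in E$. As $E$ is graded, (3) shows that $x_{-1}$ and $x_{-2}$ lie in $E$. Hence $x\in W_{-1}E=\mathfrak p$.

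*Step 3: $\mathfrak p\subseteq W_{-1}\mathfrak g$.* As $\mathfrak g$ is graded, (3) gives $[\mathfrak g,\delta]\subseteq W_{-1}\mathfrak g$. Also $W_{-1}\mathfrak g$ is an ideal of $\mathfrak g$. Thus
$$L=F\delta\oplus W_{-1}\mathfrak g$$
is stable under $\operatorname{ad}\mathfrak g$. In the Hodge case, $L$ is a subobject because $H$ is connected. In the Galois case, $L$ is stable under an open subgroup of $\Gamma$, so it is a subobject after a finite extension of $k$.

The inverse image of $L$ in $VQ$ is not contained in $VS$, because $\delta\in E\setminus\mathfrak p$. By the Lemma it is all of $VQ$. Hence $E\subseteq L$, and $\mathfrak p\subseteq W_{-1}L=W_{-1}\mathfrak g$. ∎

Since $\varphi$ identifies $VP(M)$ with $\mathfrak p$, this completes the proof of Theorem 2.

## 6. Proof of Theorem 1

Let $k\subset\mathbb C$ be finitely generated. As before, we may take $Y$ constant and $T$ split. Write $\mathfrak l=\mathfrak l^M$ and $\mathfrak h=\mathfrak h^M\otimes\mathbb Q_\ell$.

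The 1-motive $Q$ does not depend on the realisation, and $\varphi$ is compatible with comparison. So the $\ell$-adic spaces $E$ and $\mathfrak n$ are the scalar extensions of their Hodge counterparts. Applying the Proposition in both cases gives, inside $\operatorname{End}(V_\ell M)$,
$$W_{-1}\mathfrak n\subseteq\mathfrak l\subseteq\mathfrak n\qquad\text{and}\qquad W_{-1}\mathfrak n\subseteq\mathfrak h\subseteq\mathfrak n .$$
Therefore $W_{-1}\mathfrak l=W_{-1}\mathfrak h$. Moreover, $W_{-1}\mathfrak n$ is the kernel of $\mathfrak n\to\operatorname{End}(\operatorname{gr}V_\ell M)$. So $\mathfrak l$ and $\mathfrak h$ are the full inverse images in $\mathfrak n$ of their images $\bar{\mathfrak l}$ and $\bar{\mathfrak h}$. It remains to compare these images.

Suppose $A=0$. Then $\bar{\mathfrak l}$ and $\bar{\mathfrak h}$ both consist of all endomorphisms that are scalar on $V_\ell T$ and zero on $V_\ell Y$. This holds because the cyclotomic character of $k$ has open image and the Mumford–Tate group of $\mathbb Q(1)$ is $\mathbb G_m$. Hence $\mathfrak l=\mathfrak h$.

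Suppose $A\neq0$. A polarisation gives a surjective morphism $\psi:VA\otimes VA\to F(1)$, compatibly in both realisations. Consider an element of $\mathfrak l$ or $\mathfrak h$ that acts by $x$ on $V_\ell A$. It acts by zero on $V_\ell Y$. On $V_\ell T$ it acts by the scalar $c(x)$ determined by
$$\psi(xa,b)+\psi(a,xb)=c(x)\,\psi(a,b).$$
Thus $\bar{\mathfrak l}$ and $\bar{\mathfrak h}$ are the images of $\mathfrak l^A$ and $\mathfrak h^A\otimes\mathbb Q_\ell$ under the same injective map $x\mapsto(0,x,c(x))$. It follows that $\mathfrak l=\mathfrak h$ if and only if $\mathfrak l^A=\mathfrak h^A\otimes\mathbb Q_\ell$. By (f), it also follows that $\mathfrak l\subseteq\mathfrak h$. ∎
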